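# Smooth push-forwards without geometric assumptions: optimal inference in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the law of $g(U)$, where $g:[0,1]^d\to\mathbb R^p$ is an unknown map of Hölder smoothness $\beta+1$ and $U$ has an unknown $\beta$-smooth density. Nothing else is assumed, so $g$ may fold, intersect itself and lose rank. The minimax rate of this model was known to be attainable by exhaustive search. We show that, for fixed dimensions and $\beta\ge 65d^2$, it is attained up to logarithmic factors in polynomial time. A single estimator is optimal for all Hölder Integral Probability Metrics of order $\gamma\geq 20d^2/\beta$, and in particular for the Wasserstein distance. The proof estimates the Gaussian smoothings of the measure in total variation, by Fourier thresholding at regular points and by piecewise polynomials on semi-algebraic cells near the singularities.

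**Keywords:** generative models, integral probability metrics, minimax rate, polynomial time, semi-algebraic sets.

## 1. Introduction

A generative model represents a distribution on $\mathbb R^p$ as the image of a simple $d$-dimensional law under a map $g$. Statistical theory asks how well such a distribution can be learned when $g$ is smooth, and at what computational cost. As the target is typically singular, the error is measured with the Hölder Integral Probability Metrics (IPMs)
$$d_{\mathcal H^\gamma_1}(\mu,\nu)=\sup_{f\in\mathcal H_1^\gamma}\int f\,d\mu-\int f\,d\nu .$$
On bounded sets, $d_{\mathcal H_1^1}$ is equivalent to the Wasserstein distance $W_1$.

The empirical measure, and the generative estimator of Schreuder et al. (2021), converge at the rate $n^{-\gamma/d}\vee n^{-1/2}$ up to a logarithm. This rate does not improve with the smoothness of $g$. Following Chae (2022), Stéphanovitch et al. (2024) proved that for maps of smoothness $\beta+1$ and $1\le\gamma\le\beta+1$, the minimax rate is
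$$n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-1/2}\tag{1}$$
up to logarithmic factors. Their estimator searches a net of generators whose size is exponential in a power of $n$, and uses one optimal potential for each pair of them. To obtain a tractable method, they assume in addition that $g$ is a non-degenerate embedding whose image has reach bounded below.

Other work on the rate (1) relies on assumptions of this kind. This includes the manifold estimators of Divol (2022), Tang and Yang (2023) and Stéphanovitch (2025), and the diffusion models of Azangulov et al. (2024). Martinez et al. (2026) consider finite unions of manifolds. The interpolation inequality of Stéphanovitch (2024) explains why manifolds help: on that class, an estimator that is optimal for $d_{\mathcal H_1^{d/2}}$ is optimal for every $\gamma\geq1$. That paper leaves open the computation of its estimator and simultaneous optimality below $\gamma=1$.

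A smooth generator need not parametrize a manifold, and without this assumption the interpolation inequality fails (Section 5). We show that the geometric assumptions are nevertheless unnecessary for polynomial-time optimal estimation, provided that $\beta\ge65d^2$. To our knowledge, this is the first polynomial-time estimator that attains (1) in $W_1$, for $d\geq 3$, over a whole Hölder ball of generators. Smaller values of $\beta$ are not covered.

Section 2 defines the model and states the results. Section 3 presents the steps of the proof of Theorem 1, and Section 4 deduces Theorem 2 from it. Section 5 gives two examples. The technical proofs are in the appendices.

## 2. Preliminaries and main results

### 2.1 Setting

Fix integers $2\le d\le p$ and reals $K>0$ and $\beta\geq 65d^2$. Let $\mathcal H^\eta_K$ be the ball of radius $K$ of the Hölder space of order $\eta$, and let $\lambda^d$ be the Lebesgue measure.

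**Definition 1.** The model $\mathcal P$ is the set of measures $\mu=g_\#(\zeta\lambda^d)$, where $g\in\mathcal H_K^{\beta+1}([0,1]^d,\mathbb R^p)$ and $\zeta\in\mathcal H_K^\beta([0,1]^d,\mathbb R)$ is a probability density.

Taking $\zeta=1$ gives the model of Schreuder et al. (2021) and the general model of Stéphanovitch et al. (2024). After enlarging $K$, the class $\mathcal P$ also contains the measures on closed submanifolds of Stéphanovitch (2024). To see this, take a finite atlas with a partition of unity and place the charts in disjoint subcubes. Here $\zeta$ may vanish and $\nabla g$ may have any rank.

We observe an i.i.d. sample of law $\mu\in\mathcal P$. Running time counts arithmetic operations, comparisons, evaluations of elementary functions and Gaussian draws. The parameters $d,p,\beta,K$ are fixed and known. Positive constants $c,C$ depend only on them and may change from line to line.

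### 2.2 Main results

Let $\varphi_t$ be the density of $\mathcal N(0,t^2I_p)$ and let $f_t=\mu*\varphi_t$. Set
$$h=n^{-\frac1{2\beta+d}},\qquad \kappa=\frac{20d^2}{\beta}<\frac13,\qquad
\delta(t)=\begin{cases}n^{-1/2}\,t^{-d/2}&\text{if } t\ge h,\\ h^\beta (h/t)^{\kappa}&\text{if } t<h.\end{cases}$$

**Theorem 1.** *For every $t\in[\frac12 n^{-1/\kappa},1]$, there is an estimator $\hat f_t$, computed in $n^C$ operations, such that*
$$\sup_{\mu\in\mathcal P}\ \mathbb E\|\hat f_t-f_t\|_{L^1}\le C(\log n)^C\,\delta(t).$$

Below the scale $h$, the standard bound for a kernel estimator grows like $(h/t)^{d/2}$. Theorem 1 replaces the exponent $d/2$ by $\kappa$. It plays the role that the interpolation inequality plays on manifolds, and yields our main result.

**Theorem 2.** *There is a finitely supported probability measure $\hat\mu$, computed in $n^C$ operations, such that for all $\gamma\ge\kappa$,*
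$$\sup_{\mu\in\mathcal P}\ \mathbb E\,d_{\mathcal H_1^\gamma}(\hat\mu,\mu)\le C_\gamma(\log n)^C\Big(n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-\frac12}\Big).$$

For $K$ large enough, this is optimal up to the logarithm. Indeed, (1) is a minimax lower bound for Hölder densities on $[0,1]^d$ (Uppal et al., 2019), which is the case $g(u)=(u,0)$.

By taking $\beta$ large, we also obtain the following. For every $\epsilon>0$, there is a polynomial-time estimator whose $W_1$ risk is $O(n^{-1/2+\epsilon})$ on bounded sets of $C^\infty$ generators and latent densities.

### 2.3 Semi-algebraic sets and additional notations

A set has *bounded complexity* if it is a Boolean combination of at most $C$ sets $\{Q>0\}$, where the $Q$ are real polynomials of degree at most $C$. The coefficients are unrestricted. A function has bounded complexity if its graph does. We use the following facts, in bounded dimension.

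* **(F1)** First-order formulas of bounded length preserve bounded complexity. Cylindrical decomposition and semi-algebraic choice hold with bounded complexity. A function of one variable of bounded complexity is $C^1$ and monotone on each of boundedly many intervals, which cover its domain up to finitely many points (van den Dries, 1998).
* **(F2)** Given $k$ sets of bounded complexity in $\mathbb R^d$, there is a partition of $\mathbb R^d$ into at most $Ck^{2d-1}$ sets of bounded complexity, each contained in or disjoint from each given set (Chazelle et al., 1991).
* **(F3)** For fixed $r$, a compact set of bounded complexity and dimension less than $d$ in $[0,1]^d$ is covered by the images of boundedly many maps $[0,1]^{d-1}\to[0,1]^d$ of bounded $C^r$ norm. This is the Yomdin–Gromov lemma (Burguet, 2008).
* **(F4)** The traces of all sets of a given bounded complexity on a finite set can be listed in polynomial time. This follows from the construction of hyperplane arrangements (Edelsbrunner et al., 1986), applied in the space of coefficients.
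* **(F5)** If a polynomial $Q$ of bounded degree has a coefficient of modulus $1$, then $\{x\in[-3,3]^m:|Q(x)|\le\epsilon\}$ has measure at most $C\epsilon^{c}$ (Brudnyi and Ganzburg, 1973).

We extend $g$ and $\zeta$ to compactly supported functions on $\mathbb R^d$ with Hölder norms at most $C$. We write $\sigma_{\min}$ for the $d$-th singular value, $\#$ for cardinality, and $|\cdot|$ for both the Euclidean norm and the Lebesgue measure. We assume that $n$ is large and put $L=\log n$. For convenience the sample has size $2n$.

A quantity is *negligible* if it is $O(n^{-k})$, where $k$ can be taken as large as we wish. For instance, $e^{-cL^2}$ is negligible. For $t<h$, we use throughout
$$a=h/t,\qquad \omega=h^{1/12},\qquad M=t^{-d/\beta},\qquad D=\lceil(a\sqrt n)^{1/\beta}\rceil .$$

## 3. Walk-through of the construction of Theorem 1

The estimator builds a polynomial-size list of local estimators of $f_t$ and competes with all of them at once. It never has to locate the sheets or singularities of $g$. The main task is to prove that the list contains a good covering of the support. Until Section 3.4, we assume $t<h$.

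### 3.1 Aggregation of local estimators

Tile $[-2L,2L]^p$ by equal cubes of side about $n^{-N}$, and let $\mathcal X$ be the set of their centres. We identify functions on $\mathcal X$ with step functions. For $\Delta\subset\mathcal X$, let $\|\cdot\|_\Delta$ be the $L^1$ norm over the corresponding cubes.

Draw independent standard Gaussian vectors $Z_i$. Let $Y_i$ be the point of $\mathcal X$ nearest to $X_i+tZ_i$, and let $q$ be its density. Since $f_t$ is $n^C$-Lipschitz, $\|q-f_t\|_{L^1}$ is negligible when the constant $N$ is large. Discretization errors will only be multiplied by powers of $n$ that do not depend on $N$.

A *candidate* is a pair $(\Delta,F)$, where $\Delta\subset\mathcal X$ is deterministic and $F:\Delta\to\mathbb R$ is computed from the first half of the sample.

**Proposition 3.** *Given at most $n^C$ candidates, one can compute in polynomial time a probability density $\hat q$ on $\mathcal X$ such that, for each candidate $(\Delta,F)$,*
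$$\mathbb E\|\hat q-q\|_\Delta\le3\,\mathbb E\|F-q\|_\Delta+C\sqrt{Lq(\Delta)/n}+CL/n .$$

The proof is in Appendix A.1. It combines sleeping experts (Freund et al., 1997), the second-order update of Cesa-Bianchi et al. (2007), and improper hypothesis selection in the manner of Bousquet et al. (2019).

For a deterministic family $\mathcal C$ of candidates, define
$$\operatorname{cost}(\mathcal C)=\sum_{(\Delta,F)\in\mathcal C}\Big(\mathbb E\|F-q\|_\Delta+\sqrt{q(\Delta)/n}+1/n\Big).$$
Let $\mathcal S$ be the set of points of $\mathcal X$ within $Lt$ of $g([0,1]^d)$. The mass $q(\mathcal X\setminus\mathcal S)$ is negligible, and $\|\hat q-q\|_{\mathcal X}=2\|(q-\hat q)_+\|_{\mathcal X}$. Hence, whenever the sets of $\mathcal C$ cover $\mathcal S$,
$$\mathbb E\|\hat q-f_t\|_{L^1}\le CL\operatorname{cost}(\mathcal C).\tag{2}$$
The family $\mathcal C$ may depend on $\mu$.

Most of our candidates come from linear spaces, through the following result.

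**Proposition 4.** *Let $V$ be a space of functions on $\Delta\subset\mathcal X$ that contains the constants and has dimension $m$. One can compute in polynomial time a candidate $(\Delta,F)$ with*
$$\mathbb E\|F-q\|_\Delta\le5\sqrt m\,\inf_{v\in V}\|v-q\|_\Delta+4\sqrt{m\,q(\Delta)/n}.$$

The proof, in Appendix A.2, is least squares with the weights of Lewis (1978), computed as in Cohen and Peng (2015).

### 3.2 Polynomial structure of the smoothed density

Piecewise polynomial approximation is a known route to efficient density estimation (Chan et al., 2014). Here many sheets overlap, and they must all be approximated in the same variables. The next lemma allows this, because its polynomials are written in the original coordinates and its pieces keep a bounded complexity.

**Lemma 5.** *Let $S\subset[-3,3]^m$, and let $\alpha:S\to[-1,1]$ have bounded complexity. For every $\lambda\ge2$, there are at most $\lambda^C$ disjoint sets $S_i\subset S$ of bounded complexity, and polynomials $\alpha_i$ of degree at most $\lambda^C$, such that*
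$$\Big|S\setminus\bigcup_i S_i\Big|\le e^{-\lambda}\qquad\text{and}\qquad|\alpha-\alpha_i|\le e^{-\lambda}\ \text{ on }S_i .$$

The proof is in Appendix B.1. Related results are the analytic parametrizations of Binyamini and Novikov (2019) and the network approximations of definable sets of Kinn and Petersen (2026).

Fix a large constant $C_0$. A *chart* is a polynomial map $P:\mathbb R^d\to\mathbb R^p$ of degree at most $\beta+1$, with coefficients in $t\mathbb Z\cap[-C_0,C_0]$. Taylor's formula gives the following property.

> **(T)** Let $\Psi$ have bounded $\mathcal H^{\beta+1}$ norm on a cube contained in $[-2,2]^d$. This cube splits into at most $CM$ subcubes of side at most $t^{1/(\beta+1)}$, on each of which $\Psi$ is within $Ct$ of a chart.

We use two latent grids, the second only when $a\le1/\omega$:
$$\mathcal Y=(t\mathbb Z)^d\cap[-2,2]^d,\qquad\mathcal Y'=\big((t\mathbb Z)^{d-1}\times t\omega^{-2}\mathbb Z\big)\cap[-2,2]^d .$$
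Let $P$ be a chart and let $\mathcal Y_*$ be one of these grids. Their *tube* $\mathcal T$ is the set of points of $\mathcal X$ within $2Lt$ of $P(\mathcal Y_*)$. For $x\in\mathcal T$, let $y(x)\in\mathcal Y_*$ be the first minimizer of $|x-P(y)|$.

A *cell* is a set $\Delta=\{x\in\mathcal T:y(x)\in\Sigma\}$, where $\Sigma$ has complexity at most $C_0$. To each cell we apply Proposition 4 with the space
$$V=\big\{x\mapsto Q(y(x),x)\ :\ \deg_yQ\le DL^{C_0},\ \deg_xQ\le L^{C_0}\big\}.$$
By (F4), this produces at most $n^C$ *polynomial candidates*.

For the grid $\mathcal Y$, we have $\dim V\le L^CD^d$. On $\mathcal Y'$, the last coordinate takes at most $C\omega^2/t\le C\omega D$ values, since $D\geq 1/h$. In that case $\dim V\le L^C\omega D^d$.

**Proposition 6.** *Every tube is covered by a family of polynomial candidates of cost at most $L^C(\epsilon+\epsilon^2)$, where*
$$\epsilon=M^{d-1/2}\sqrt{D^d/n}\ \text{ for }\mathcal Y,\qquad\epsilon=M^{d-1/2}\sqrt{\omega D^d/n}\ \text{ for }\mathcal Y'.$$

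The proof is in Appendix B.3. When $a$ is large, the factor $M^{d-1/2}$ is absorbed by $a^\kappa$. When $t$ is close to $h$, it has to be paid for by a gain elsewhere.

### 3.3 Regular and irregular points

Assume that $a\le1/\omega$, so that $\omega^{13}\le t\le\omega^{12}$. A *face* $\Phi$ is either the cube $[0,1]^d$ or one of its facets. We write $\nabla_\Phi g$ for the matrix of derivatives along $\Phi$.

**Definition 2.** A point $u\in[0,1]^d$ is *regular* if both conditions below hold.

* **(R1)** $\sigma_{\min}(\nabla g(u))>\omega^2$.
* **(R2)** There is no face $\Phi$, point $u'\in\Phi$ and unit vector $z\in\mathbb R^p$ such that
$$|g(u)-g(u')|\le\omega^5,\qquad|\nabla g(u)^\top z|\ge\omega^3,\qquad|\nabla_\Phi g(u')^\top z|\le\omega^5 .$$

Near the image of a regular point, all sheets are non-degenerate and almost parallel. The next result shows that the image of the other points is thin. It is in the spirit of the quantitative Sard theorem of Yomdin (1983).

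**Proposition 7.** *The points of $\mathcal X$ within $Lt$ of the image of an irregular point are covered by at most $CM^3$ tubes built on $\mathcal Y'$.*

The proof is in Appendix C.1. At regular points, each sheet contributes its own set of local frequencies. Thresholding (Donoho and Johnstone, 1994) then pays for the sum of the sizes of these sets, and no power of $M$ appears.

**Proposition 8.** *One can compute in polynomial time a list of Fourier candidates with the following property. For every $\mu\in\mathcal P$, some subfamily covers the points of $\mathcal X$ within $Lt$ of the image of a regular point, and has cost at most $L^Ch^\beta a^{d^2/(2\beta)}$.*

The construction and the proof are in Appendix C.2.

### 3.4 Proof of Theorem 1

For $t\ge h$, take $\hat f_t=\frac1n\sum_{i\le n}\varphi_t(\cdot-X_i)$. Its variance at $x$ is at most $Ct^{-p}f_t(x)/n$. The $Lt$-neighbourhood of $g([0,1]^d)$ has volume at most $L^Ct^{p-d}$, and its complement contributes negligibly. The Cauchy–Schwarz inequality gives the bound $L^Ct^{-d/2}n^{-1/2}$.

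For $t<h$, let $\hat f_t=\hat q$ be the aggregate of all polynomial candidates, together with the Fourier candidates if $a\le1/\omega$. We may assume $\delta(t)\le1$, since otherwise the bound is trivial. From $\sqrt n=h^{-\beta-d/2}$ and $a/h=1/t$, we get $D\le2M^{1/2}/h$. Therefore
$$\sqrt{D^d/n}\le Ch^\beta M^{d/4}.$$

*Case $a>1/\omega$.* By (T), at most $CM$ tubes built on $\mathcal Y$ cover $\mathcal S$. Here $1/t=a/h\le a^{13}$. Using $d\ge2$,
$$M\epsilon\le Ch^\beta M^{3d/2}=Ch^\beta t^{-3d^2/(2\beta)}\le Ch^\beta a^{\kappa}=C\delta(t).$$

*Case $a\le1/\omega$.* We cover $\mathcal S$ by Propositions 7 and 8. The Fourier candidates cost at most $L^C\delta(t)$. For the tubes, $t\geq\omega^{13}$ and $\beta\ge65d^2$ give
$$M^3\epsilon\le Ch^\beta\omega^{1/2}M^{5d/2}\le Ch^\beta\omega^{\frac12-\frac{65d^2}{2\beta}}\le Ch^\beta .$$

In both cases $\epsilon\le C$. By Proposition 6, the whole covering costs at most $L^C\delta(t)$, and (2) concludes the proof. ∎

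## 4. Application: an optimal estimator in polynomial time

### 4.1 The estimator

Let $t_j=2^{-j}$ for $0\le j\le J=\lceil\kappa^{-1}\log_2n\rceil$. Among probability measures $\nu$ on $\mathcal X\cap B(0,L)$, let $\hat\mu$ minimize
$$R(\nu)=\sum_{j=0}^J\frac{\|\nu*\varphi_{t_j}-\hat f_{t_j}\|_{\mathcal X}}{\delta(t_j)}$$
up to an additive error of $1$, the functions being evaluated on $\mathcal X$. This is a convex problem on a simplex, with dimension and Lipschitz constant at most $n^C$. Projected subgradient descent solves it in polynomial time.

**Proof of Theorem 2.** Let $\mu'$ be $\mu$ rounded to the grid. Theorem 1 gives $\mathbb ER(\mu')\le L^C$, and $R(\hat\mu)\le R(\mu')+1$. By the triangle inequality,
$$\mathbb E\|(\hat\mu-\mu)*\varphi_{t_j}\|_{L^1}\le L^C\delta(t_j)\qquad(0\le j\le J).\tag{3}$$

Any $f\in\mathcal H^\gamma_1$ has a Littlewood–Paley decomposition $f=\sum_{j\ge0}f^{(j)}$. The spectrum of $f^{(j)}$ lies in $B(0,2^{j+1})$, and $\|f^{(j)}\|_\infty\le C_\gamma t_j^\gamma$. Let $\theta$ be a Schwartz function whose Fourier transform equals $e^{|\xi|^2/2}$ on $B(0,2)$, and put $\theta_t=t^{-p}\theta(\cdot/t)$. Then $f^{(j)}=\varphi_{t_j}*\theta_{t_j}*f^{(j)}$, so
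$$d_{\mathcal H_1^\gamma}(\hat\mu,\mu)\le C_\gamma\Big(\sum_{j=0}^Jt_j^\gamma\|(\hat\mu-\mu)*\varphi_{t_j}\|_{L^1}+t_J^\gamma\Big).\tag{4}$$

Let $\gamma\ge\kappa$. Then $t_J^\gamma\le1/n$. Moreover,
$$t^\gamma\delta(t)=\begin{cases}n^{-1/2}t^{\gamma-d/2}\le n^{-1/2}\vee h^{\beta+\gamma}&\text{if } h\le t\le1,\\ h^{\beta+\gamma}(t/h)^{\gamma-\kappa}\le h^{\beta+\gamma}&\text{if } t<h.\end{cases}$$
Inserting (3) into (4) proves the theorem. ∎

### 4.2 Discussion

Working at a geometric sequence of noise levels is familiar from diffusion models (Oko et al., 2023). Here it gives one estimator for all $\gamma\ge\kappa$. On the manifold class of Stéphanovitch (2024), and for $\beta\geq65d^2$, this extends simultaneous optimality from $[1,\infty)$ to $[20d^2/\beta,\infty)$.

The result has three limitations.

* The proof does not cover $\beta<65d^2$. The constant is not optimized, but the quadratic dependence is built into the method: the singular sets of $M$ sheets cut a tube into $M^{O(d)}$ cells, and $M=t^{-d/\beta}$.
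* The threshold on $\beta$ and the exponent in the rate do not depend on $p$, but the exponents of the running time and of the logarithm do. Theorem 2 rules out a statistical–computational gap in fixed dimensions. It does not provide a practical algorithm.
* The output is a discrete measure, from which it is easy to sample. It is not an element of $\mathcal P$.

## 5. Two examples to get some intuition

**Failure of interpolation.** Fix $\eta>1$ and let $g(u)=(\epsilon u_1,0,\dots,0)$. Let $\mu_0$ and $\mu_1$ have latent densities $1$ and $1+\ell(u_1)/2$, where $\ell$ is a Legendre polynomial on $[0,1]$ of degree greater than $\eta$. The two measures have the same moments up to order $\lfloor\eta\rfloor$, so $d_{\mathcal H_1^\eta}(\mu_0,\mu_1)\le C_\eta\epsilon^\eta$. By scaling, $W_1(\mu_0,\mu_1)=c_\eta\epsilon$.

Thus, for $K$ large, no inequality $W_1\lesssim d_{\mathcal H_1^\eta}^{\,s}$ with $s>1/\eta$ holds on $\mathcal P$. With $\eta=d/2$, the interpolation argument can only turn $n^{-1/2}$ into $n^{-1/d}$.

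**Many sheets.** Let $g_i(u)=k^{-\beta-1}\cos(2\pi ku_i)$ for $i\le d$, and let the other coordinates vanish. These maps are bounded in $\mathcal H^{\beta+1}$ uniformly in the integer $k$, and they have $(2k)^d$ sheets over the same small cube. Smooth perturbations can move the sheets and their folds independently.

At resolution $t$, about $t^{-d/(\beta+1)}$ sheets can therefore be superposed. A local search over their parameters is already exponential in a power of $n$. Our candidates avoid this search because their linear spaces and thresholds do not depend on which sheets are present.

## Appendix A. Proofs of the results on local estimators

In this appendix, we multiply all functions by the volume of a grid cube. Then $q$ is a probability vector and $\|\cdot\|_\Delta$ is an $\ell^1$ norm.

### A.1 Proof of Proposition 3

Condition on the first half of the sample, and denote the candidates by $(\Delta_k,F_k)$. Give the initial weight $w_{k,\eta}=1$ to each pair $(k,\eta)$, where $\eta\in\{2^{-j}:3\le j\le3+\log_2n\}$.

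At round $i=1,\dots,n$, let $q_i$ minimize
$$q'\mapsto\sum_{k,\eta}\eta\, w_{k,\eta}\|q'-F_k\|_{\Delta_k}$$
over probability vectors. The objective is a sum over $x$ of convex piecewise affine functions of $q'(x)$. A minimizer and its optimality certificate are therefore found by sorting slopes.

The certificate consists of functions $s_k:\mathcal X\to[-1,1]$. Each $s_k$ vanishes outside $\Delta_k$, and on $\Delta_k$ it equals the sign of $q_i-F_k$ wherever this difference is nonzero. They satisfy
$$\sum_{k,\eta}\eta\, w_{k,\eta}\langle q_i-q',s_k\rangle\le0\quad\text{for every probability vector }q'.$$

Set $r_{k,i}=\langle q_i,s_k\rangle-s_k(Y_{n+i})\in[-2,2]$, and multiply $w_{k,\eta}$ by $1+\eta r_{k,i}$. Taking $q'=\delta_{Y_{n+i}}$ shows that the total weight does not increase. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, every pair $(k,\eta)$ satisfies
$$\sum_ir_{k,i}\le CL/\eta+\eta\sum_ir_{k,i}^2 .$$

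Fix $k$, and write $e=\|F_k-q\|_{\Delta_k}$ and $e_i=\|q_i-q\|_{\Delta_k}$. Conditionally on the previous rounds,
$$\mathbb E r_{k,i}=\|q_i-F_k\|_{\Delta_k}+\langle F_k-q,s_k\rangle\ge e_i-2e,$$
$$\mathbb E r_{k,i}^2\le2q_i(\Delta_k)+2q(\Delta_k)\le2e_i+4q(\Delta_k).$$
Put $\hat q=\frac1n\sum_iq_i$. By convexity,
$$(1-2\eta)\,\mathbb E\|\hat q-q\|_{\Delta_k}\le2e+\frac{CL}{\eta n}+4\eta\, q(\Delta_k).$$
Choose $\eta$ within a constant factor of $\min\{1/8,\sqrt{L/(nq(\Delta_k))}\}$ and average over the first half of the sample. ∎

### A.2 Proof of Proposition 4

Write $V=\{x\mapsto\langle a_x,\theta\rangle:\theta\in\mathbb R^m\}$, where the vectors $a_x$ span $\mathbb R^m$. For positive weights $w$ on $\Delta$, put
$$H_w=\sum_x\frac{a_xa_x^\top}{w(x)},\qquad\mathcal L(w)(x)=\big(a_x^\top H_w^{-1}a_x\big)^{1/2}.$$
The map $\mathcal L$ is monotone and homogeneous of degree $1/2$. It therefore contracts the distance $\|\log(w/w')\|_\infty$ by a factor $1/2$.

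Since $V$ contains the constants, $(\#\Delta)^{-1/2}\le\mathcal L(1)\le1$. After $O(\log L)$ iterations starting from $w=1$, we obtain weights with $w/2\le\mathcal L(w)\le2w$. In particular,
$$\sum_xw(x)\le4\sum_x\frac{a_x^\top H_w^{-1}a_x}{w(x)}=4m .$$

The vectors $b_x=H_w^{-1/2}a_x/w(x)$ have norm at most $2$. Define
$$(\mathcal Rv)(x)=\Big\langle H_w^{-1/2}a_x,\ \sum_yv(y)b_y\Big\rangle .$$
The operator $\mathcal R$ is the identity on $V$. By the Cauchy–Schwarz inequality,
$$\|\mathcal Rv\|_\Delta\le\Big(\sum_xw(x)\Big)^{1/2}\Big(\sum_x\frac{(\mathcal Rv)(x)^2}{w(x)}\Big)^{1/2}\le2\sqrt m\,\Big|\sum_yv(y)b_y\Big| .$$

Take $F=\mathcal Rq_n$, where $q_n$ is the empirical law of $Y_1,\dots,Y_n$ restricted to $\Delta$. Then $\mathbb E\|F-\mathcal Rq\|_\Delta\le4\sqrt{mq(\Delta)/n}$. Also, $\|\mathcal Rq-q\|_\Delta\le(1+4\sqrt m)\|v-q\|_\Delta$ for every $v\in V$. ∎

## Appendix B. Proofs of the polynomial structure

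### B.1 Proof of Lemma 5

We may assume that $\lambda$ exceeds a large constant. The graph of $\alpha$ has empty interior, so $Q(x,\alpha(x))=0$ on $S$ for some nonzero real polynomial $Q$ of bounded degree.

We prove the lemma by induction on $\deg_zQ$, for all complex-valued roots $\alpha$ of bounded complexity with $|\alpha|\leq C$. The approximating polynomials may be complex, and we take real parts at the end. If $\deg_zQ=0$, then $S$ is a null set and there is nothing to prove.

Normalize $Q$ so that the largest coefficient of $Q'=\partial_zQ$ has modulus $1$. By (F5), after discarding a set of bounded complexity and measure at most $e^{-\lambda}/2$, the polynomial $Q'(x,\cdot)$ has a coefficient of modulus at least $e^{-C\lambda}$. Let $w_j(x)$ be its complex zeros, and set
$$\rho(x)=\min\{1,\ \min_j|\alpha(x)-w_j(x)|\}.$$

Where $\rho<1$, choose a nearest zero $\alpha'(x)$ by (F1). Apply the induction hypothesis to $\alpha'$ with parameter $2\lambda$. On each resulting piece, this gives a polynomial $\tilde\alpha$ with $|\alpha'-\tilde\alpha|\le e^{-2\lambda}$. Where $\rho=1$, put $\alpha'=\tilde\alpha=0$.

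On the set $\{\rho\le e^{-\lambda}/2\}$, the polynomial $\tilde\alpha$ is already the required approximation. Elsewhere, $|\alpha-w_j|\ge c\rho(1+|w_j|)$ for every $j$. Factoring $Q'(x,\cdot)$ gives
$$e^{-C\lambda}\le|Q'(x,\alpha)|\le C .$$

Fix a small constant $\epsilon_0$. Split each piece further, according to the positions of $\alpha-\alpha'$ and $Q'(x,\alpha)$ in polar grids with geometrically spaced radii. This yields at most $C\lambda^2$ subpieces of bounded complexity. On each of them, there are constants $z_*,y_*\in\mathbb C$ with
$$|\tilde\alpha+z_*-\alpha|\le\epsilon_0\rho,\qquad|1-y_*Q'(x,\alpha)|\le\epsilon_0 .$$

Starting from $z_0=\tilde\alpha+z_*$ and $y_0=y_*$, run Newton's method without division, as in Moser (1973):
$$z_{i+1}=z_i-y_iQ(x,z_i),\qquad y_{i+1}=y_i\big(2-y_iQ'(x,z_{i+1})\big).$$
Put
$$s_i=\frac{z_i-\alpha}\rho,\qquad v_i=y_iQ'(x,\alpha),\qquad R(s)=\frac{Q(x,\alpha+\rho s)}{\rho\,Q'(x,\alpha)} .$$
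For $|s|\le1$, we have $R'(s)=\prod_j\big(1+\rho s/(\alpha-w_j)\big)=1+O(|s|)$, and hence $R(s)=s+O(|s|^2)$. The iteration reads
$$s_{i+1}=s_i-v_iR(s_i),\qquad1-v_{i+1}R'(s_{i+1})=\big(1-v_iR'(s_{i+1})\big)^2 .$$

It follows that $e_i=|s_i|+|1-v_i|$ satisfies $e_{i+1}\le Ce_i^2$, with $C$ independent of $\epsilon_0$. For $\epsilon_0$ small enough, $e_i\le2^{-2^i}$. After $\lceil\log_2(2\lambda)\rceil$ steps, $|z_i-\alpha|\le e^{-\lambda}$.

Each $z_i$ is a polynomial in $x$, and each step multiplies the degrees by at most a constant. The final degree is thus at most $\lambda^C$. The polynomials $\tilde\alpha$ do not enter the definitions of the pieces, so these have bounded complexity. ∎

### B.2 Integration over semi-algebraic fibres

**Lemma 9.** *Let $S\subset[-3,3]^m\times[0,1]^j$ have bounded complexity, and let $\lambda\ge2$. There are a measurable set $S^\circ\subset S$ with $|S\setminus S^\circ|\le e^{-\lambda}$, and at most $\lambda^C$ sets $\Sigma_i\subset\mathbb R^m$ of bounded complexity, with the following property. For every polynomial $Q$ of degree at most $k$, where $k\geq 1$,*
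$$\int\mathbf 1_{S^\circ}(y,u)\,Q(y,u)\,du=\sum_i\mathbf 1_{\Sigma_i}(y)\,Q_i(y),$$
*where each $Q_i$ is a polynomial of degree at most $k\lambda^C$ that depends linearly on $Q$.*

**Proof.** We may assume that $\lambda$ is large. We use induction on $j$, the case $j=0$ being trivial.

Up to a null set, $S$ is a disjoint union of boundedly many bands
$$\{(w,u_j):w\in S',\ \alpha_-(w)<u_j<\alpha_+(w)\}$$
of bounded complexity. Put $\epsilon=e^{-2\lambda}$. Apply Lemma 5 with parameter $2\lambda$ to $\alpha_-$ and $\alpha_+$, intersect the pieces, and discard the set $\{\alpha_+-\alpha_-\le4\epsilon\}$.

On each remaining piece $S''$, the approximating polynomials satisfy
$$\alpha_-\le\tilde\alpha_-+\epsilon<\tilde\alpha_+-\epsilon\le\alpha_+ .$$
Keep only the band between $\tilde\alpha_-+\epsilon$ and $\tilde\alpha_+-\epsilon$. Integrating $Q$ in $u_j$ between these bounds gives a polynomial of degree at most $k\lambda^C$.

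Finally, apply the induction hypothesis to each $S''$ with parameter $2\lambda$. The total discarded measure is at most $\lambda^Ce^{-2\lambda}\le e^{-\lambda}$. ∎

### B.3 Proof of Proposition 6

By Jackson's theorem, there are polynomials $G$ and $\tilde\zeta$ of degree at most $CD$ such that, on the cube,
$$|G-g|\le CD^{-\beta-1}\le Ct,\qquad|\tilde\zeta-\zeta|\le CD^{-\beta}.$$
Put $\tilde f(x)=\int_{[0,1]^d}\varphi_t(x-G(u))\tilde\zeta(u)\,du$. Since $D\ge1/h$,
$$\|\tilde f-f_t\|_{L^1}\le C\big(D^{-\beta-1}/t+D^{-\beta}\big)\le CaD^{-\beta}\le Cn^{-1/2}.\tag{5}$$

Partition $[0,1]^d$ into at most $CM$ cubes $B$ as in (T). Let $P_B$ be a Taylor polynomial of $g$ on $B$, of degree $\lfloor\beta+1\rfloor$, so that $|P_B-g|\le Ct$ on $B$. Let $P$ be the chart of the tube. For $y\in[-3,3]^d$ and $|z|\le3L$,
$$t^p\tilde f(P(y)+tz)=\sum_B\int_B\varphi_1\Big(z+\frac{P(y)-G(u)}t\Big)\tilde\zeta(u)\,du .$$

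The sets
$$S_B=\{(y,u)\in[-3,3]^d\times B:|P(y)-P_B(u)|\le5Lt\}$$
have bounded complexity. Outside $S_B$, the argument of $\varphi_1$ has norm at least $L$. On $S_B$ it has norm at most $9L$, and there $\varphi_1$ is within $e^{-L^2}$ of its Taylor polynomial of degree $CL^2$. After this replacement, the integrand is a polynomial of degree at most $CDL^2$ in $(y,u)$ and at most $CL^2$ in $z$.

Apply Lemma 9 to each $S_B$, with $\lambda=L^2$. By linearity in $Q$, uniformly in $|z|\le3L$,
$$\Big|t^p\tilde f(P(y)+tz)-\sum_{i}\mathbf 1_{\Sigma_i}(y)\,Q_i(y,z)\Big|\le e(y),\qquad\int_{[-3,3]^d} e\le CMe^{-L^2/2}.$$
The sum has at most $ML^C$ terms, and the sets $\Sigma_i$ have bounded complexity. The polynomials satisfy $\deg_yQ_i\le DL^C$ and $\deg_zQ_i\le CL^2$.

Averaging over $w\in[0,t]^d$ provides a shift $w$ for which $\sum_{y\in\mathcal Y_*}e(y+w)$ is negligible. Apply (F2) to the sets $\Sigma_i-w$. This partitions the tube into at most $L^CM^{2d-1}$ cells, on each of which all the indicators $\mathbf 1_{\Sigma_i}(y(x)+w)$ are constant.

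For $x$ in the tube, the vector $z=(x-P(y(x)+w))/t$ has norm at most $3L$, and it is a polynomial of bounded degree in $(y(x),x)$. So, if $C_0$ is large enough, $\tilde f$ is uniformly within a negligible distance of an element of $V$ on each cell. With (5), this gives
$$\sum_\Delta\inf_{v\in V}\|v-q\|_\Delta\le Cn^{-1/2}.$$

Let $m$ bound $\dim V$, and let $k\le L^CM^{2d-1}$ be the number of cells. The cells are disjoint, so Proposition 4 and the Cauchy–Schwarz inequality bound their cost by $C\sqrt{mk/n}+k/n$. The bounds on $\dim V$ from Section 3.2 complete the proof. ∎

## Appendix C. Proofs for regular and irregular points

Throughout this appendix, $1<a\le1/\omega$ and $\omega^{13}\le t\le h=\omega^{12}$.

### C.1 Proof of Proposition 7

We construct at most $CM^2$ maps $\Psi$ of bounded $\mathcal H^{\beta+1}$ norm, such that the image of every irregular point is within $Ct$ of some $\Psi(y)$ with $y\in\mathcal Y'$. Property (T) then gives the $CM^3$ tubes.

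*Failure of (R1).* There is a unit vector $e$ with $|\nabla g(u)e|\le\omega^2$, and one of its coordinates, say the $i$-th, has modulus at least $d^{-1/2}$. Move $u$ along $e$, by a distance at most $\sqrt d\,t/\omega^2$, until its $i$-th coordinate belongs to $t\omega^{-2}\mathbb Z$. This changes $g(u)$ by at most $Ct+Ct^2/\omega^4\le Ct$.

Now round the other coordinates to $t\mathbb Z$. For these points, it suffices to take for $\Psi$ the compositions of $g$ with coordinate permutations.

*Failure of (R2).* Use the cubes $B$ and polynomials $P_B$ of Appendix B.3. On $B$, they also satisfy $|\nabla P_B-\nabla g|\le Ct^{\beta/(\beta+1)}\le C\omega^6$.

Fix two cubes $B,B'$, a face $\Phi$ and an index $i$. Let $\mathcal W$ be the set of $u\in B$ for which some $u'\in B'\cap\Phi$ and some unit vector $z$ satisfy
$$|P_B(u)-P_{B'}(u')|\le2\omega^5,\qquad|\langle z,\partial_iP_B(u)\rangle|\ge\frac{\omega^3}{2\sqrt d},\qquad|\nabla_\Phi P_{B'}(u')^\top z|\le2\omega^5 .$$
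With closed cubes, these sets are compact and have bounded complexity. There are at most $CM^2$ of them, and they contain all points that violate (R2).

Consider a line $s\mapsto u_0+se_i$, where $e_i$ is the $i$-th basis vector. On its intersection with $\mathcal W$, choose $u'(s)$ and $z(s)$ by (F1), and put
$$E(s)=P_B(u_0+se_i)-P_{B'}(u'(s)).$$
Differentiating $E$ and pairing with $z(s)$ gives, except at finitely many points,
$$\frac{\omega^3}{2\sqrt d}\le|\dot E(s)|+2\omega^5|\dot u'(s)| .$$
Each coordinate of $E$ and of $u'$ is monotone on boundedly many intervals. Hence $\int|\dot E|\le C\omega^5$ and $\int|\dot u'|\le C$. The line therefore meets $\mathcal W$ in a set of length at most $C_1\omega^2$, for a constant $C_1$.

It follows that $\mathcal W\subset\partial\mathcal W+[0,C_1\omega^2]e_i$. Cover $\partial\mathcal W$ by boundedly many maps $\theta$, using (F3) with $r=\lfloor\beta\rfloor+2$. On $[0,1]^d$, set
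$$\Psi(y)=g\big(\theta(y_1,\dots,y_{d-1})+C_1\omega^2y_d\,e_i\big).$$
These maps have bounded Hölder norm, and their images cover $g(\mathcal W)$. Since $|\partial_d\Psi|\le C\omega^2$, rounding $y$ down to $\mathcal Y'$ changes $\Psi(y)$ by at most $Ct$. ∎

### C.2 Proof of Proposition 8

**The candidates.** They are indexed by three parameters:

* a centre $x_0\in(t/\sqrt p)\mathbb Z^p\cap B(0,L)$;
* an element $\Pi$ of a polynomial-size $\omega$-net of the orthogonal projections of rank $d$;
* a dyadic threshold $\tau\in[1/n,1]$.

Define
$$\Lambda=\frac1L\Big(\frac\Pi h+\frac{I-\Pi}t\Big),\qquad T=t\Lambda,\qquad\Xi=\{\xi\in L^{-1}\mathbb Z^p:|T\xi|\le2L\}.$$
Note that $\#\Xi\le L^Ca^d$. With $W=\Lambda(X_1+tZ_1-x_0)$, let
$$c(\xi)=\mathbb E\,e^{-|W|^2/2-i\langle\xi,W\rangle},$$
and let $\hat c(\xi)$ be its empirical version on the first half of the sample. Writing $v=\Lambda(x-x_0)$, the candidate is $\Delta=\{x\in\mathcal X:|v|\le2\}$ together with
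$$F(x)=\frac{\det\Lambda\; e^{|v|^2/2}}{(2\pi L)^p}\sum_{\xi\in\Xi}\hat c(\xi)\,\mathbf 1_{\{|\hat c(\xi)|>2\tau\}}\,e^{i\langle\xi,v\rangle}.$$

Put $A=(I+T^2)^{-1}$. A Gaussian integration gives $c(\xi)=\int_{[0,1]^d}\Gamma_\xi\big(\Lambda(g(u)-x_0)\big)\zeta(u)\,du$, where
$$\Gamma_\xi(v)=(\det A)^{1/2}\exp\Big(-\tfrac12v^\top Av-iv^\top A\xi-\tfrac12(T\xi)^\top A\,T\xi\Big).\tag{6}$$
For real $v$, we have $|\Gamma_\xi(v)|\le e^{-|v|^2/4-|T\xi|^2/4}$. The frequencies outside $\Xi$ therefore contribute negligibly.

Apply Poisson summation, with period $2\pi L$, to the density of $W$ multiplied by $e^{-|v|^2/2}$. On $\{|v|\le3\}$, the other periods contribute negligibly. On this set, $F$ and $f_t$ are also $n^C$-Lipschitz. Parseval's identity then gives, up to a negligible term,
$$\|F-q\|_\Delta\le C\Big(\sum_{\xi\in\Xi}\big|\hat c(\xi)\mathbf 1_{\{|\hat c(\xi)|>2\tau\}}-c(\xi)\big|^2\Big)^{1/2}.\tag{7}$$

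**Step 1: geometry near a regular point.** Let $\Pi_u$ be the orthogonal projection onto the range of $\nabla g(u)$. Suppose that $u_0$ is regular, and that $u\in[0,1]^d$ satisfies $|g(u)-g(u_0)|\le\omega^5$. By (R1), every unit vector $z$ in the range of $\nabla g(u_0)$ satisfies $|\nabla g(u_0)^\top z|>\omega^2$. Condition (R2) now has three consequences.

1. The point $u$ lies on no facet. Otherwise, some such $z$ would be orthogonal to the $d-1$ derivatives along that facet.
2. We have $\sigma_{\min}(\nabla g(u))>\omega^5$. To see this, take $z$ orthogonal to the first $d-1$ left singular vectors of $\nabla g(u)$.
3. We have $\|\Pi_u-\Pi_{u_0}\|\le\omega$. Indeed, any unit vector $z$ with $\Pi_uz=0$ satisfies $\omega^2|\Pi_{u_0}z|\le|\nabla g(u_0)^\top z|<\omega^3$, and the two projections have the same rank.

Consequently, if $|g(u)-g(u_0)|\le\omega^5/2$, the ball $B(u,c\omega^5)$ lies in the cube, and properties 2 and 3 hold on it. If moreover $\|\Pi-\Pi_{u_0}\|\le\omega$, then at every point $u'$ of this ball and for all $e\in\mathbb R^d$,
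$$|(I-\Pi)\nabla g(u')e|\le2\omega|\nabla g(u')e|,\qquad|\Lambda\nabla g(u')e|\le\frac{3|\nabla g(u')e|}{Lh}.\tag{8}$$

**Step 2: the covering.** To each regular point $u$, attach a centre within $t$ of $g(u)$ and a projection of the net within $\omega$ of $\Pi_u$. Select greedily a maximal sequence of regular points whose attached centres $x_k$ and matrices $\Lambda_k$ satisfy $|\Lambda_k(x_l-x_k)|\ge1/2$ for $k<l$. By maximality, the sets $\Delta_k$ cover the required points of $\mathcal X$.

Let $\Delta_k^+=\{x\in\mathbb R^p:|\Lambda_k(x-x_k)|\le2L\}$. Suppose that $\Delta_k^+$ meets $\Delta_l^+$. The images of the two regular points are then within $5L^2h\le\omega^5$ of each other. By Step 1, the two attached projections differ by at most $3\omega\le3/a$. This implies $|\Lambda_kx|\le5|\Lambda_lx|$ for all $x$, and symmetrically. A volume comparison shows that each point belongs to at most $CL^p$ sets $\Delta_k^+$.

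Set $\mathrm{vol}_k=|\{u\in[0,1]^d:g(u)\in\Delta_k^+\}|$. Then $\sum_k\mathrm{vol}_k\le L^C$. By (8), $\mathrm{vol}_k\ge ch^d$. Hence at most $L^Ch^{-d}$ points are selected, and
$$\sup_x\sum_ke^{-|\Lambda_k(x-x_k)|^2/2}\le L^C.\tag{9}$$

**Step 3: few frequencies matter.** Let $b=h\,a^{-d/\beta}$. Take a Schwartz function on $\mathbb R^d$ whose Fourier transform is even, compactly supported and equal to $1$ near $0$. Rescale it to width $b$, and let $G$ and $\tilde\zeta$ be its convolutions with $g$ and $\zeta$.

These functions are entire. On the strip $\{|\operatorname{Im}u|\le b\}$, the functions $\tilde\zeta$, $G$, $\nabla G$ and $\nabla^2G$ are bounded by $C$. On $\mathbb R^d$,
$$|G-g|\le Cb^{\beta+1},\qquad|\nabla G-\nabla g|\le Cb,\qquad|\tilde\zeta-\zeta|\le Cb^\beta .$$
Define $\tilde f$ and $\tilde c(\xi)$ by replacing $(g,\zeta)$ with $(G,\tilde\zeta)$ in $f_t$ and $c(\xi)$. As in (5),
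$$\|\tilde f-f_t\|_{L^1}\le Cab^\beta\le Ch^\beta a^{-d/2}.\tag{10}$$

Fix a selected index $k$, and write $x_0,\Pi,\Lambda$ for its parameters. Let
$$U=\{u\in[0,1]^d:|\Lambda(g(u)-x_0)|\le L\},$$
and let $U^+$ be its $Lb$-neighbourhood. Step 1 applies within distance $c\omega^5$ of $U$. By (8) and Taylor's formula, $|\Lambda(g(u)-x_0)|\le L+C$ on $U^+$.

For $\xi\in\Xi$, put $\eta=\Lambda A\xi$, so that $|\eta|\le2L/t$. Define
$$\Xi_k=\{\xi\in\Xi:\ |\nabla g(u_1)^\top\eta|\le L^2/b\ \text{ for some }u_1\in U^+\}.$$

*Claim 1: $\tilde c(\xi)$ is negligible for $\xi\in\Xi\setminus\Xi_k$.*

Let $\phi_b$ be the density of $\mathcal N(0,b^2I_d)$, and insert $1=\int\phi_b(u-u_1)\,du_1$ in the integral defining $\tilde c(\xi)$. The original integrand is negligible for $u\notin U$, and $U^+$ is at distance at least $c\omega^5$ from the boundary of the cube. So, up to a negligible error,
$$\tilde c(\xi)=\int_{U^+}\int_{\mathbb R^d}\phi_b(u-u_1)\,\Gamma_\xi\big(\Lambda(G(u)-x_0)\big)\tilde\zeta(u)\,du\,du_1 .$$

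In the inner integral, shift the contour to $u+iw$, with
$$w=-b\,\frac{\nabla g(u_1)^\top\eta}{|\nabla g(u_1)^\top\eta|}.$$
The modulus of $\phi_b$ is multiplied by $e^{1/2}$. Writing $r=|u-u_1|/b$, we have
$$\operatorname{Im}G(u+iw)=\nabla g(u_1)w+O\big(b^2(1+r)\big).$$
By (6), the modulus of $\Gamma_\xi$ on the new contour is at most
$$\exp\big(\tfrac12|\Lambda\operatorname{Im}G|^2+\langle\eta,\operatorname{Im}G\rangle\big).$$

Here $\langle\eta,\nabla g(u_1)w\rangle\le-L^2$, because $\xi\notin\Xi_k$. Also $|\Lambda\nabla g(u_1)w|\le C$, by (8). Finally, $(|\eta|+\|\Lambda\|)b^2\le CLah$, which tends to $0$. The modulus is therefore at most $Ce^{-L^2+r^2/4}$. Integrating against $\phi_b$ proves the claim.

*Claim 2: $\#\Xi_k\le L^Cb^{-d}\,\mathrm{vol}_k$.*

For $u\in U^+$, let $\mathcal E(u)=\{u+e:|\nabla g(u)e|\le h\}$. This ellipsoid is contained in $B(u,\omega^7)$. Its volume is $ch^d/J(u)$, where $J(u)$ is the product of the singular values of $\nabla g(u)$. By (8) and $\omega^{14}\le t$, we have $g(\mathcal E(u))\subset\Delta_k^+$.

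Choose a maximal disjoint family of ellipsoids $\mathcal E(u^j)$. Then
$$\sum_jh^d/J(u^j)\le C\,\mathrm{vol}_k .\tag{11}$$
Every $u_1\in U^+$ is within $2\omega^7$ of some $u^j$. Since $C\omega^7|\eta|\le L^2/b$, each $\xi\in\Xi_k$ satisfies $|\nabla g(u^j)^\top\eta|\le2L^2/b$ for some $j$.

By (8), $|\nabla g(u^j)^\top(I-\Pi)\eta|\le C\omega L/t\le L^2/b$. Moreover, $\Pi\eta$ equals $\Pi\xi/(Lh)$ times a scalar in $[1/2,1]$. Hence
$$\big|(\Pi\nabla g(u^j))^\top\Pi\xi\big|\le6L^3h/b,\qquad|(I-\Pi)\xi|\le2L^2 .$$

By (8) again, the singular values of $\Pi\nabla g(u^j)$ are within a factor $2$ of those of $\nabla g(u^j)$. The last two inequalities thus define a convex set that contains the unit ball and has volume at most $L^C(h/b)^d/J(u^j)$. It contains at most $L^C(h/b)^d/J(u^j)$ points of $L^{-1}\mathbb Z^p$. Summing over $j$ and using (11) proves the claim.

**Step 4: the cost.** For the $k$-th selected point, let $m_k=\mathbb E e^{-|W|^2/2}$. By (9), $\sum_km_k\le L^C$. By Bernstein's inequality, there is a deterministic admissible threshold
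$$\tau_k\le C\big(L\sqrt{m_k/n}+L^2/n\big)$$
such that $\max_\Xi|\hat c-c|\le\tau_k$ outside an event of negligible probability. We use the candidate with this threshold. Then $\sum_k\tau_k^2\le L^C/n$, since $h^{-d}\le n$.

On the good event, each difference in (7) has modulus at most $3\min\{\tau_k,|c(\xi)|\}$. We use the first bound on $\Xi_k$ and the second elsewhere. By Claim 1, up to a negligible term,
$$\mathbb E\|F_k-q\|_{\Delta_k}\le C\tau_k\sqrt{\#\Xi_k}+L^Ca^{d/2}\int e^{-|\Lambda_k(x-x_k)|^2/2}\,|f_t-\tilde f|(x)\,dx .$$

Sum over $k$. By Claim 2 and the Cauchy–Schwarz inequality, the first terms total at most
$$L^Cb^{-d/2}n^{-1/2}=L^Ch^\beta a^{d^2/(2\beta)}.$$
By (9) and (10), the second terms total at most $L^Ch^\beta$. Finally, the bounds on the number and overlap of the sets $\Delta_k$ give
$$\sum_k\Big(\sqrt{q(\Delta_k)/n}+1/n\Big)\le L^C\big(h^{-d/2}n^{-1/2}+h^{-d}/n\big)\le L^Ch^\beta .$$
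This proves the proposition. ∎
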